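\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corol}{Corollary}

\title{Fractional transversals of integer weight\\ and Ryser's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{fractional transversal} of a Latin square places nonnegative mass on the entries so that each row, column and symbol has total mass $1$. A \emph{weighting} assigns an integer to each entry. The standard proofs that certain Latin squares of even order have no transversal, using the $\Delta$-Lemma, amount to finding a weighting under which no fractional transversal has integer weight. We show that no such proof can refute Ryser's Conjecture.

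Our results are as follows:
(1)~For every Latin square of odd order and every weighting, some fractional transversal has integer weight. A suitable integer can be read from the row and column totals.
(2)~The same holds for the support of any three-dimensional polystochastic array of odd order.
(3)~For every order, a weight in $\frac12\Z$ is attained in a Latin square, and an integer weight is attained in a Latin cube.
(4)~For every odd $n\ge3$, statement (1) fails for a partial Latin square of order $n$ with only two empty cells.
\end{abstract}

\section{Introduction}

We regard a Latin square $L$ of order $n$ as a set $E(L)$ of $n^2$ \emph{entries} $(r,c,s)$, where $s$ is the symbol in row $r$ and column $c$. A \emph{line} consists of the entries with a prescribed value in one coordinate. Suppose that $x:E(L)\to\R$ has sum $1$ on each of the $3n$ lines. We call $x$ a \emph{fractional transversal} if its values are nonnegative, and a \emph{signed transversal} if its values are integers. It is both exactly when it is the indicator function of a \emph{transversal}. A \emph{weighting} is a function $w:E(L)\to\Z$, and the \emph{weight} of $x$ is $w\cdot x=\sum_{\mathbf e}w(\mathbf e)x(\mathbf e)$. These definitions make sense for any set of triples.

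Ryser's Conjecture \cite{Ryser} says that every Latin square of odd order has a transversal. Together with Brualdi's Conjecture, which asks for a partial transversal of size $n-1$ for every $n$, it motivated the study of covers by Best, Marbach, Stones and Wanless \cite{BMSW}. Montgomery \cite{Mont} has since proved Brualdi's Conjecture for large $n$. That theorem is insensitive to parity, and Ryser's Conjecture is open even for large $n$. It is known for $n\le9$ \cite{MMW}.

The main tool for excluding transversals is the $\Delta$-Lemma (see \cite{survey}). We describe it in a general form. Choose a modulus $M>0$ and real labels $f(r)$, $g(c)$ and $h(s)$ for the rows, columns and symbols. For each entry choose a real number
\begin{equation}\label{e:Delta}
\Delta(r,c,s)\equiv h(s)-f(r)-g(c)\pmod M .
\end{equation}
The sum of $\Delta$ over a transversal is congruent to
\begin{equation}\label{e:sigma}
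\sigma=\sum_s h(s)-\sum_r f(r)-\sum_c g(c).
\end{equation}
One then bounds this sum from both sides, for instance by adding the extreme values of $\Delta$ in each row. We speak of an \emph{interval argument} if the bounds are valid for all fractional transversals and leave no room for an element of $\sigma+M\Z$.

Euler's theorem on cyclic groups, Maillet's theorem on step-type squares and the necessity of the Hall--Paige condition are all interval arguments with $\Delta=0$; see \cite{survey}. With nonzero $\Delta$ the method is far more flexible. Cavenagh and Wanless \cite{CW} used it to find $n^{n^{3/2}(1/2-o(1))}$ species of transversal-free Latin squares for even $n$.

The $\Delta$-Lemma also has force in odd orders, where Latin squares can have large submatrices that meet no transversal \cite{EW}, or a transversal that meets all others \cite{GW}. Luria \cite{Luria} constructed squares of order $3q$, with $q$ odd, in which the sum of $\Delta$ lies in $[0,q]$ and must be divisible by $q$. These squares have exponentially fewer transversals than usual, and shortening the interval by any amount at both ends would give a counterexample to Ryser's Conjecture. It is natural to ask whether some other square, labelling or modulus could achieve this. We show that none can.

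\begin{theo}\label{t:main}
Let $L$ be a Latin square of odd order. For every weighting of $L$ there is a fractional transversal of integer weight.
\end{theo}

\begin{corol}\label{c:Delta}
Let $L$ be a Latin square of odd order, and let $\Delta$ and $\sigma$ satisfy \eqref{e:Delta} and \eqref{e:sigma}. Then some fractional transversal $x$ has $\Delta\cdot x\equiv\sigma\pmod M$. Hence no interval argument applies to $L$.
\end{corol}

To deduce the corollary, note that $w=(\Delta+f+g-h)/M$ is a weighting and that $\Delta\cdot x=\sigma+M(w\cdot x)$ for each fractional transversal $x$.

Theorem~\ref{t:main} is false for every even order. In the addition table of $\Z_n=\{0,\dots,n-1\}$, give weight $1$ to the entries with $r+c\ge n$ and weight $0$ to the rest. Then $nw(r,c,s)=r+c-s$, so every fractional transversal has weight $(n-1)/2$.

We do not prove Ryser's Conjecture. It is equivalent to the existence of a single fractional transversal that has integer weight for all weightings, so Theorem~\ref{t:main} is the conjecture with its two quantifiers exchanged. What the theorem provides, for every odd order, is a reason why the mechanism behind the even examples above is unavailable. In the language of integer programming \cite{Sch}, no single Chv\'atal--Gomory cut separates a Latin square of odd order from all of its fractional transversals. We have not found this statement in the literature.

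The proof sorts a solution of the dual linear program, in a periodic sense. This replaces each row and column of $L$ by a line of the cyclic group table, and reduces the problem to finding a transversal of that table which avoids a given submatrix. We find such a transversal in Section~\ref{s:cyclic}, and prove Theorem~\ref{t:main} in Section~\ref{s:odd}. Section~\ref{s:even} treats squares of even order and Latin cubes. In Section~\ref{s:partial} we show that Theorem~\ref{t:main} fails if two empty cells are allowed, and Section~\ref{s:conclude} contains some open problems.

\section{Avoiding a submatrix of a cyclic group table}\label{s:cyclic}

The next lemma belongs to the circle of ideas around Snevily's Conjecture, and we claim no novelty for its method. The use of Vandermonde determinants in characteristic $2$ is due to Dasgupta, K\'arolyi, Serra and Szegedy \cite{DKSS}, and minors of the character table are used in \cite{Ars,FSX,HKK}. We combine these with Jacobi's identity for complementary minors.

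\begin{lemm}\label{l:avoid}
Let $n$ be odd and let $U,V\subseteq\Z_n$ satisfy $|U|+|V|\le n$. Then the Latin square $\{(i,j,k)\in\Z_n^3:i+j+k=0\}$ has a transversal in which no entry has $(i,j)\in U\times V$.
\end{lemm}

\begin{proof}
Write $\overline X=\Z_n\setminus X$. By enlarging $U$, we may assume that $A=U$ and $B=\overline V$ have the same size $m$. For sets $X,Y,Z\subseteq\Z_n$ of equal size, let $\tau(X,Y,Z)$ count the bijections $\pi:X\to Y$ with $\{-i-\pi(i):i\in X\}=Z$. It is enough to find an $m$-set $C$ for which $\tau(A,B,C)$ and $\tau(\overline A,\overline B,\overline C)$ are both odd. The two resulting partial transversals combine to give a transversal that pairs the rows in $U$ with columns outside $V$.

Since $n$ is odd, there is a field $K$ of characteristic $2$ containing an element $\zeta$ of multiplicative order $n$. Let $F=[\zeta^{ij}]_{i,j\in\Z_n}$. As $n=1$ in $K$, we have $F^{-1}=[\zeta^{-ij}]$. Also $F^2$ is a permutation matrix, so $\det F=1$. Let $[S,X]$ denote the minor of $F$ with rows $S$ and columns $X$, where the empty minor is $1$. Signs play no role in $K$, and Jacobi's identity reads
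\begin{equation}\label{e:jacobi}
[\overline S,\overline X]=[-S,X].
\end{equation}

Take indeterminates $z_k$ for $k\in\Z_n$ and put $v_s=\sum_k\zeta^{sk}z_k$. Then $z_{-i-j}=\sum_s\zeta^{si}\zeta^{sj}v_s$, so the Cauchy--Binet formula gives
\[
\det\,[z_{-i-j}]_{i\in X,\,j\in Y}=\sum_{|S|=|X|}[S,X][S,Y]\prod_{s\in S}v_s .
\]
Compare coefficients of $\prod_{k\in Z}z_k$. Since permanents and determinants agree over $K$, we obtain
\begin{equation}\label{e:tau}
\tau(X,Y,Z)=\sum_{|S|=|X|}[S,X][S,Y][S,Z]\quad\text{in }K.
\end{equation}
By \eqref{e:jacobi} and \eqref{e:tau}, the numbers $\tau(A,B,C)$ and $\tau(\overline A,\overline B,\overline C)$ have the same parity for every $m$-set $C$.

The vector $\big([S,A][S,B]\big)_{|S|=m}$ is nonzero, because for $S=\{0,\dots,m-1\}$ both factors are nonzero Vandermonde determinants. The matrix $\big([S,C]\big)_{|S|=|C|=m}$ is invertible, being a compound of the invertible matrix $F$. Hence \eqref{e:tau} shows that $\tau(A,B,C)$ is odd for some $C$.
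\end{proof}

\section{Latin squares of odd order}\label{s:odd}

Sorting a dual solution is a familiar step in the study of fractional matchings; see \cite{LWZ} for a recent use in group tables. To keep track of an integer weighting we need a periodic version. It is the usual reduction of a vector to the fundamental alcove of the affine symmetric group, but we prove all that we use.

For now, $n$ may have either parity. Let
\[
J=\Z+\tfrac{n-1}2\qquad\text{and}\qquad I=\big\{i\in J:|i|\le\tfrac{n-1}2\big\}.
\]
Thus $I$ has $n$ elements, with sum $0$, and $J=\Z$ when $n$ is odd. Given $\alpha\in\R^n$, list all the numbers $\alpha_r+nz$, for $z\in\Z$, with multiplicity and in nondecreasing order. Moving $n$ places along this doubly infinite list adds $n$ to a term, and any $n$ consecutive terms are congruent modulo $n$ to the coordinates of $\alpha$ in some order. Moving a block of $n$ consecutive terms by one place adds $n$ to its sum. There is therefore a unique way to index the list as a nondecreasing function $\alpha^*:J\to\R$ such that
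\begin{equation}\label{e:norm}
\sum_{i\in I}\alpha^*(i)=\sum_r\alpha_r .
\end{equation}
Permuting the coordinates of $\alpha$ does not change $\alpha^*$.

\begin{lemm}\label{l:sort}
Let $\alpha,\beta\in\R^n$ and $i\in J$.
\begin{enumerate}
\item[(a)] The function $\alpha^*(i)-i$ has period $n$, and its sum over a period is $\sum_r\alpha_r$.
\item[(b)] If $y\in\R$, then $(y+\alpha)^*(i)=y+\alpha^*(i)$ and $(y-\alpha)^*(i)=y-\alpha^*(-i)$.
\item[(c)] If $m\in\Z^n$, then $(\alpha+nm)^*(i)=\alpha^*\big(i+\sum_rm_r\big)$.
\item[(d)] If $\alpha_r\le\beta_r$ for all $r$, then $\alpha^*(i)\le\beta^*(i)$.
\item[(e)] Let $H:\Z\to\R$ be nondecreasing, with $H(u+n)=H(u)+n$ for all $u$. If $\alpha\in\Z^n$, then $(H\circ\alpha)^*(i)=H(\alpha^*(i))$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from the definition. In (b), (c) and (e), the right-hand side is a nondecreasing listing of the correct numbers, so only \eqref{e:norm} needs checking. In (b) it follows from $I=-I$, and in (c) from the effect of moving a block. In (e), the function $H(u)-u$ has period $n$, so it has the same sum over the values $\alpha^*(i)$, $i\in I$, as over the values $\alpha_r$.

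For (d), we claim that for all $u\in\R$,
\begin{equation}\label{e:count}
\alpha^*(i)\le u\quad\Longleftrightarrow\quad i\le\frac{n-1}2+\sum_r\Big\lfloor\frac{u-\alpha_r}n\Big\rfloor .
\end{equation}
By (c) and (a), we may assume that $u$ and all the $\alpha_r$ lie in $[0,n)$. Then the terms indexed by $I$ are the $\alpha_r$ themselves, and the sum in \eqref{e:count} is minus the number of them that exceed $u$. This proves the claim. Applying \eqref{e:count} to both $\beta$ and $\alpha$, with $u=\beta^*(i)$, gives (d).
\end{proof}

For $\beta,\gamma\in\R^n$ and $u\in\Z$, define
\[
H_{\beta\gamma}(u)=-\max\big\{\beta^*(j)+\gamma^*(k):j,k\in J,\ j+k=-u\big\}.
\]
By periodicity, the maximum is over finitely many values. The function $H_{\beta\gamma}$ is nondecreasing and satisfies $H_{\beta\gamma}(u+n)=H_{\beta\gamma}(u)+n$. Consequently,
\begin{equation}\label{e:H}
H_{\beta\gamma}(u)+\beta^*(j)+\gamma^*(k)\le0\quad\text{whenever }u+j+k\le0.
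\end{equation}
The next lemma lets us forget everything about a row except its total weight.

\begin{lemm}\label{l:row}
Let $\beta,\gamma\in\R^n$, $m\in\Z^n$ and $y\in\R$. If there is a permutation $\pi$ such that $y+\beta_c+\gamma_{\pi(c)}\le nm_c$ for all $c$, then $y\le H_{\beta\gamma}\big(\sum_cm_c\big)$.
\end{lemm}

\begin{proof}
Put $u=\sum_cm_c$. In each coordinate we have $\beta\le(-y-\gamma\circ\pi)+nm$. Parts (d), (c) and (b) of Lemma~\ref{l:sort} give
\[
\beta^*(j)\le(-y-\gamma)^*(j+u)=-y-\gamma^*(-j-u)
\]
for every $j\in J$, as required.
\end{proof}

We now prove Theorem~\ref{t:main} in a stronger form. An $n\times n$ array on $n$ symbols is \emph{row-Latin} if each row contains every symbol, and \emph{column-Latin} if each column does. A \emph{median} of a list of integers is an integer $N$ such that at most half of the terms are greater than $N$ and at most half are less than $N$. Every nonempty list has a median.

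\begin{theo}\label{t:median}
Let $A$ be a row-Latin square and $B$ a column-Latin square, on the same rows, columns and symbols, of odd order $n$. Let $w$ be a weighting of $E=E(A)\cup E(B)$. Write $R_r$ for the total weight of row $r$ of $A$, and $C_c$ for the total weight of column $c$ of $B$. If $N$ is a median of the $2n$ integers
\begin{equation}\label{e:list}
R^*(i)-i\quad(i\in I)\qquad\text{and}\qquad C^*(j)-j\quad(j\in I),
\end{equation}
then $E$ has a fractional transversal of weight $N$.
\end{theo}

\begin{proof}
Placing mass $1/n$ on each entry of $A$ gives a fractional transversal. By convexity and compactness, the weights of fractional transversals fill an interval $[\wmin,\wmax]$. We first show that $\wmin\le N$.

By linear programming duality, there are $\alpha,\beta,\gamma\in\R^n$ such that
\begin{gather}
\alpha_r+\beta_c+\gamma_s\le nw(r,c,s)\quad\text{for all }(r,c,s)\in E,\label{e:dual}\\
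\sum_r\alpha_r+\sum_c\beta_c+\sum_s\gamma_s=n\wmin.\label{e:dualsum}
\end{gather}
Applying Lemma~\ref{l:row} to row $r$ of $A$ gives $\alpha_r\le H_{\beta\gamma}(R_r)$. Hence $\alpha^*(i)\le H_{\beta\gamma}(R^*(i))$ for all $i\in\Z$, by parts (d) and (e) of Lemma~\ref{l:sort}. The columns of $B$ likewise give $\beta^*(j)\le H_{\alpha\gamma}(C^*(j))$. By \eqref{e:H}, the inequality
\begin{equation}\label{e:key}
\alpha^*(i)+\beta^*(j)+\gamma^*(k)\le0
\end{equation}
holds if $R^*(i)+j+k\le0$, and it also holds if $i+C^*(j)+k\le0$.

By Lemma~\ref{l:sort}(a), the sets
\[
U=\{i:R^*(i)-i>N\}\qquad\text{and}\qquad V=\{j:C^*(j)-j>N\}
\]
can be regarded as subsets of $\Z_n$. Since $N$ is a median, $|U|+|V|\le n$. Take the transversal provided by Lemma~\ref{l:avoid}. For each of its entries, choose integers $i$ and $j$ representing the row and column, and set $k=-N-i-j$. This produces $n$ triples of integers in which each coordinate runs through a complete set of residues modulo $n$. Every triple has $i\notin U$ or $j\notin V$, and so satisfies \eqref{e:key}. Summing over the triples and using Lemma~\ref{l:sort}(a) and \eqref{e:dualsum}, we find that
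\[
0\ge\sum\big(\alpha^*(i)+\beta^*(j)+\gamma^*(k)\big)=n\wmin+\sum(i+j+k)=n(\wmin-N).
\]

Now replace $w$ by $-w$. By Lemma~\ref{l:sort}(b), we have $(-R)^*(i)-i=-\big(R^*(-i)-(-i)\big)$, and similarly for $C$. So the list \eqref{e:list} is negated, up to order, and $-N$ is a median of the new list. The argument above gives $-\wmax\le-N$. Thus $N\in[\wmin,\wmax]$.
\end{proof}

Taking $A=B=L$ proves Theorem~\ref{t:main}. As an illustration, the weighting of the table of $\Z_n$ given in the introduction has $R_r=r$ and $C_c=c$. Every term of \eqref{e:list} is then $(n-1)/2$, which is indeed the only possible weight.

A nonnegative array is \emph{polystochastic} if it sums to $1$ whenever all but one of its coordinates are fixed. Taranenko \cite{Tar} conjectured an extension of Ryser's Conjecture to these arrays. By Birkhoff's Theorem, the support of a three-dimensional polystochastic array contains a row-Latin square and a column-Latin square. So Theorem~\ref{t:median} also yields:

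\begin{corol}
For every weighting of the support of a three-dimensional polystochastic array of odd order, some fractional transversal has integer weight.
\end{corol}

Fractional and signed transversals are the two natural relaxations of a transversal. Our next result says that, in odd orders, no weighting can separate them.

\begin{corol}
Let $L$ be a Latin square of odd order. For every weighting $w$ there is a fractional transversal $x$ and a signed transversal $y$ such that $w\cdot x=w\cdot y$.
\end{corol}

\begin{proof}
Suppose that $L$ has no signed transversal. By the criterion for solving linear equations in integers \cite[Cor.~4.1a]{Sch}, there are rational $\alpha_r,\beta_c,\gamma_s$ whose total is not an integer, but with $\alpha_r+\beta_c+\gamma_s\in\Z$ for each entry. These sums form a weighting that contradicts Theorem~\ref{t:main}. So there is a signed transversal $y_0$.

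Let $\Lambda$ be the lattice of integer functions on $E(L)$ with sum $0$ on every line. Its real span contains $x-y_0$ for each fractional transversal $x$. Write $w\cdot\Lambda=d\Z$. If $d=0$, then $w\cdot x=w\cdot y_0$ for every $x$. Otherwise, the map $\lambda\mapsto(w\cdot\lambda)/d$ on $\Lambda$ extends to a weighting $w'$, because $\Z^{E(L)}/\Lambda$ is torsion-free. Choose a fractional transversal $x$ with $w'\cdot x\in\Z$. Then $w\cdot(x-y_0)=d\,w'\cdot(x-y_0)\in d\Z$, so $w\cdot x=w\cdot(y_0+\lambda)$ for some $\lambda\in\Lambda$.
\end{proof}

\section{Even orders and Latin cubes}\label{s:even}

Rodney conjectured that every Latin square has a set of entries meeting each line exactly twice (see \cite{survey}). Halving its indicator function would give a fractional transversal with weight in $\frac12\Z$ for every weighting. For one weighting at a time, this conclusion has a short proof.

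\begin{theo}
For every Latin square and every weighting, some fractional transversal has weight in $\frac12\Z$.
\end{theo}

\begin{proof}
Let $\mu=\frac1n\sum_{\mathbf e}w(\mathbf e)$, let $x$ be a fractional transversal of weight $\wmin$, and take $\alpha,\beta,\gamma$ as in \eqref{e:dual} and \eqref{e:dualsum}. Define the \emph{slack} of $(r,c,s)$ to be $w(r,c,s)-(\alpha_r+\beta_c+\gamma_s)/n$. Slacks are nonnegative, they vanish on the support of $x$, and their total is $n(\mu-\wmin)$.

For an entry $\mathbf e=(r,c,s)$, let $S(\mathbf e)$ be the sum of the total slacks of the three lines through $\mathbf e$. Modulo $1$, we have $S(\mathbf e)\equiv-(\alpha_r+\beta_c+\gamma_s)-2\wmin$. On the support of $x$, the bracket equals the integer $nw(\mathbf e)$, so $S(\mathbf e)\ge\lceil2\wmin\rceil-2\wmin$ there. Since $x$ has total mass $n$ and $S\cdot x=3n(\mu-\wmin)$, it follows that $3\mu\ge\wmin+\lceil2\wmin\rceil$. Applying this also to $-w$ gives
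\[
\wmin+\lceil2\wmin\rceil\le3\mu\le\wmax+\lfloor2\wmax\rfloor .
\]
If $[2\wmin,2\wmax]$ contained no integer, then $\lceil2\wmin\rceil=\lfloor2\wmax\rfloor+1$. This would force $\wmax\ge\wmin+1$, which is a contradiction.
\end{proof}

A \emph{Latin cube} of order $n$ is a subset of $\Z_n^4$ in which each choice of any three coordinates occurs exactly once. A fractional transversal now has total mass $1$ on the entries with any prescribed value in any one coordinate. Every Latin cube, of either parity, is conjectured to have a transversal (see \cite{survey}). Sorting shows that an interval argument cannot refute this conjecture either.

\begin{theo}
For every Latin cube and every weighting, some fractional transversal has integer weight.
\end{theo}

\begin{proof}
Take dual vectors $\alpha,\beta,\gamma,\delta$ satisfying the analogues of \eqref{e:dual} and \eqref{e:dualsum}. Let $W(r,c)$ be the total weight of the $n$ entries whose first two coordinates are $r$ and $c$. Lemma~\ref{l:row} gives $\alpha_r+\beta_c\le H_{\gamma\delta}(W(r,c))$. Apply the operation $*$ to $W$ in its first variable, and then to the result in its second variable, to get $W^{**}:J^2\to\Z$. Two applications of Lemma~\ref{l:sort}(b),(d),(e) show that
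\[
\alpha^*(i)+\beta^*(j)\le H_{\gamma\delta}\big(W^{**}(i,j)\big).
\]
The integer $t(i,j)=W^{**}(i,j)-i-j$ has period $n$ in each variable. Define $t'(k,\ell)$ in the same way from the last two coordinates. Let $N$ be a median of the $2n^2$ values of $t$ and $t'$ on $I^2$, and call a pair \emph{low} if its value is at most $N$. By \eqref{e:H}, if $i+j+k+\ell=-N$ and at least one of $(i,j)$ and $(k,\ell)$ is low, then
\begin{equation}\label{e:cube}
\alpha^*(i)+\beta^*(j)+\gamma^*(k)+\delta^*(\ell)\le0 .
\end{equation}

For $u\in\Z_n$, consider the $n$ pairs $(i,j)\in I^2$ with $i+j\equiv u$ and the $n$ pairs $(k,\ell)\in I^2$ with $k+\ell\equiv-N-u$. By averaging, there is a $u$ for which at least $n$ of these $2n$ pairs are low. We can then match the pairs of the first kind with those of the second so that each resulting quadruple includes a low pair. In each quadruple, change $\ell$ by a multiple of $n$ to make the sum equal $-N$. Every coordinate runs through a full period, so summing \eqref{e:cube} gives $\wmin\le N$. Negating $w$ negates the lists of values of $t$ and $t'$, so $\wmax\ge N$ as before.
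\end{proof}

\section{Partial Latin squares with two empty cells}\label{s:partial}

One might expect Theorem~\ref{t:main} to hold with room to spare when $n$ is large. The following construction shows otherwise.

\begin{theo}\label{t:partial}
For every odd $n\ge3$ there is a partial Latin square $P$ of order $n$ with $n^2-2$ entries, and a weighting of $P$, such that $P$ has fractional transversals but none of integer weight. In particular, $P$ has no transversal.
\end{theo}

\begin{proof}
Let $n=2m+1$, and index the rows, columns and symbols by $\{-m,\dots,m\}$. The \emph{height} of $(r,c,s)$ is $|r|+|c|+|s|$. Prescribe for the pairs $(r,c)$, $(c,s)$ and $(s,r)$ the signs $(-1)^{|r|}$, $(-1)^{|c|}$ and $(-1)^{|s|+m}$, respectively. A pair is \emph{aligned} if its product is zero or has the prescribed sign. Let $Q$ consist of the triples of the following types:
\begin{enumerate}
\item[(i)] height $m$, with all three pairs aligned;
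\item[(ii)] height $m+1$, with no pair aligned;
\item[(iii)] height $2m+1$, with $rcs>0$.
\end{enumerate}
Only triples of type (i) can have a zero coordinate.

We claim that each pair $(r,c)\ne(0,0)$ extends to exactly one triple of $Q$. If $|r|+|c|>m$, then the type must be (iii), and $s$ is determined. Otherwise the type must be (i) if $(r,c)$ is aligned and (ii) if it is not. This determines $|s|$. When $s\ne0$, each nonzero member of $(r,c)$ determines the sign of $s$. If both are nonzero then the two requirements agree, since the three prescribed signs have product $+1$ at height $m$ and $-1$ at height $m+1$. This proves the claim. The pair $(0,0)$ has the two extensions $s=\pm m$. The same reasoning applies to the other two pairs of coordinates.

Let $P$ be obtained from $Q$ by deleting $(0,0,-m)$, $(0,-m,0)$ and $(-m,0,0)$. Then $P$ is a partial Latin square with $n^2-2$ entries, and each line has at least $n-1$ entries. Give weight $1$ to entries of type (iii) and weight $0$ to the others. Figure~\ref{f:five} shows the case $n=5$.

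Suppose that a fractional transversal has masses $p$, $q$ and $t$ on types (i), (ii) and (iii). Counting mass and height gives
\[
p+q+t=2m+1\qquad\text{and}\qquad mp+(m+1)q+(2m+1)t=3m(m+1).
\]
Hence $mt=m^2-1+p$ and $(m+1)t=(m+1)^2-1-q$. The three lines indexed by $0$ contain only entries of type (i), and no entry lies on all three, so $p\ge3/2$. Therefore the weight $t$ satisfies $m<t<m+1$.

Finally, suppose that $P$ has no fractional transversal. By Farkas' Lemma, there are $\alpha,\beta,\gamma\in\R^n$ whose means have sum $\lambda<0$, with $\alpha_r+\beta_c+\gamma_s\ge0$ on $P$. Let $a$, $b$ and $d$ be the amounts by which the means of $\alpha$, $\beta$ and $\gamma$ exceed their minima. Summing over $n-1$ entries of a row that minimises $\alpha$ gives $(n-1)\lambda\ge(n-1)a-b-d$. Adding the corresponding inequalities for a column and a symbol, we get $3(n-1)\lambda\ge(n-3)(a+b+d)\ge0$, which is a contradiction.
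\end{proof}

\begin{figure}[htb]
\[
\begin{array}{r|rrrrr}
 & -2 & -1 & 0 & 1 & 2\\ \hline
-2 & \mathbf{1} & \mathbf{2} & \cdot & \mathbf{-2} & \mathbf{-1}\\
-1 & \mathbf{2} & -1 & 1 & 0 & \mathbf{-2}\\
0 & \cdot & 1 & 2 & -1 & 0\\
1 & \mathbf{-2} & 0 & -1 & 1 & \mathbf{2}\\
2 & \mathbf{-1} & \mathbf{-2} & 0 & \mathbf{2} & \mathbf{1}
\end{array}
\]
\caption{\label{f:five}The partial Latin square of Theorem~\ref{t:partial} for $n=5$. Every fractional transversal has mass strictly between $2$ and $3$ on the bold entries.}
\end{figure}

\section{Concluding remarks}\label{s:conclude}

We have shown that a congruence combined with linear inequalities can never prove that a Latin square of odd order is transversal-free. This applies to every modulus, every labelling and every choice of representatives in \eqref{e:Delta}. It does not cover arguments that play several weightings against each other, or that split into cases according to which entries are used.

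This suggests a sequence of problems leading to Ryser's Conjecture. Given $d$ weightings of a Latin square of odd order $n$, is there a fractional transversal that has integer weight for all of them? Theorem~\ref{t:main} settles $d=1$, and the case $d=n^2$ is the conjecture itself. Our proof relies on the ordering of the real line, so $d=2$ seems to need a new idea.

Theorem~\ref{t:partial} limits the methods that could settle the conjecture. However large $n$ is, a proof must distinguish Latin squares from partial Latin squares with two empty cells. An argument that tolerates a small number of missing entries cannot be sufficient by itself.

Lastly, Wanless \cite{survey} conjectured that a Latin hypercube has a transversal whenever its order or its dimension is odd. We have proved the version of this statement for a single weighting in dimensions $2$ and $3$. It would be interesting to do so in all dimensions.

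\end{document}
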